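\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{observation}[equation]{Observation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
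\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Be}{\mathrm{Be}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\Pure}{\mathrm{Pure}}
\newcommand{\ShSigma}{\mathrm{Sh}_{\Sigma}}
\newcommand{\Lbl}{L_{\mathrm{bl}}}
\newcommand{\Lmot}{L_{\mathrm{mot}}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
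\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title{Motivic spectra from pure motives: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haine and Pstr\k{a}gowski showed that, away from the characteristic, a motivic spectrum over a field is the same thing as a presheaf of spectra on perfect pure motives that takes cofiber sequences to fiber sequences. We give a short proof by dimension shifting, with no Grothendieck topology and no sheafification. In characteristic zero we also eliminate the Hopkins--Morel--Hoyois theorem from the argument, by deducing the required vanishing of algebraic cobordism from blow-up excision. Consequently, spectral weight filtrations on complex varieties can be constructed without motivic cohomology or Steenrod operations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents


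\section{Introduction}

\subsection{Motivation and overview}

The cohomology of a variety remembers how that variety is assembled from smooth proper ones. Deligne recorded this information in the weight filtration \cite{Del}, Gillet and Soul\'e made it integral \cite{GS}, and Bondarko explained it through weight structures \cite{Bon}. In \cite{HP}, Haine and Pstr\k{a}gowski lift the filtration to complex orientable cohomology theories and to stable homotopy types. Their constructions all rest on one structural theorem, which recovers the stable motivic category from the motives of smooth proper varieties.

The purpose of this paper is to simplify the proof of that theorem. There are two independent simplifications. The first works over every field and replaces the sheaf theory in the original proof by one long exact sequence. The second works in characteristic zero and replaces an appeal to the Hopkins--Morel--Hoyois theorem by a direct geometric argument.

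\subsection{Motivic spectra in terms of pure motives}

Fix a field $k$, and let $e$ be its exponential characteristic. Following \cite{HP}, let $\Pure(k)\subseteq \SH(k)[1/e]$ be the closure under extensions and retracts of the Thom spectra $\Th_X(\xi)$, for $X$ smooth and proper over $k$ and $\xi\in \mathrm{K}_0(X)$. Its objects are called \emph{perfect pure}. By a \emph{cofiber sequence in $\Pure(k)$} we mean a cofiber sequence of motivic spectra whose three terms are perfect pure. A \emph{pure sheaf} is a functor $\Pure(k)^{\mathrm{op}}\to\Sp$ taking these to fiber sequences, and $\ShSigma(\Pure(k);\Sp)$ is the $\infty$-category of pure sheaves.

\begin{theorem}[Haine--Pstr\k{a}gowski; see \ref{thm:main} and \ref{cor:universal}]\label{intro:main}
The functor $E\mapsto h(E)\coloneqq\map(-,E)$ is a symmetric monoidal equivalence
\[
  \SH(k)[1/e]\xrightarrow{\ \sim\ }\ShSigma(\Pure(k);\Sp).
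\]
Moreover, for any cocomplete stable $\infty$-category $\cD$, restriction identifies colimit-preserving functors $\SH(k)[1/e]\to\cD$ with functors $\Pure(k)\to\cD$ that preserve cofiber sequences.
\end{theorem}

Here is the idea. The additive presheaf represented by $P\in\Pure(k)$ is the connective cover of $h(P)$, so the problem is to show that pure sheaves do not see the negative homotopy of $h(P)$. Write algebraic cobordism as the usual colimit $\MGL\simeq\colim_n T_n$ of Thom spectra over Grassmannians, and put $\Tbar_n=\cofib(\unit\to T_n)$. A long exact sequence gives
\begin{align*}
 \pi_{-1}h(P)&\cong\colim_n\,\coker\bigl([-,T_n\otimes P]\to[-,\Tbar_n\otimes P]\bigr),\\
 \pi_{-m-1}h(P)&\cong\colim_n\,\pi_{-m}h(\Tbar_n\otimes P)\qquad(m\geq1).
\end{align*}
The cokernels in the first line are orthogonal to pure sheaves by definition, and the second line is the inductive step.

\subsection{The vanishing theorem for algebraic cobordism}

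The two formulas depend on the following known statement.

\begin{theorem}[see \ref{lem:vanishing} and \ref{thm:charzero}]\label{intro:vanishing}
If $X$ is smooth over $k$, then $\MGL^{2n+m,n}(X)[1/e]=0$ for all $n\in\bZ$ and $m>0$.
\end{theorem}

The standard proof goes through the Hopkins--Morel--Hoyois theorem \cite{Hoy}, whose proof there uses the calculation of the motivic Steenrod algebra. We include this deduction. In characteristic zero we give a second proof, using only Hironaka's theorem, flattening by blow-ups, and basic properties of oriented theories. Its key point is that if $Y$ is smooth and \emph{proper}, then imposing blow-up excision on the presheaf represented by $Y$ already produces a Nisnevich sheaf (Proposition~\ref{prop:nisnevich}). The case $k=\bC$ is all that is needed to construct the filtered and synthetic Betti realizations of \cite{HP}.

We do not remove the Hopkins--Morel--Hoyois theorem in positive characteristic. Also, like \cite{HP}, we quote the fact that $\Pure(k)$ generates $\SH(k)[1/e]$. We use no result of \cite{HP}.

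\subsection{Relation to earlier work}

The proof in \cite[\S3]{HP} puts a Grothendieck topology on $\Pure(k)$. It uses the theory of additive sites from \cite[\S2]{Pst} to identify pure sheaves with additive sheaves and to obtain a t-exact sheafification functor. It then analyzes the transition maps between Thom spectra of Grassmannians, and dualizes them to produce covers on which negative homotopy classes vanish. Allen and Piessevaux follow the same strategy in an equivariant cellular setting \cite[\S6.3]{AP}. We keep from \cite{HP} the idea of combining Theorem~\ref{intro:vanishing} with the finite approximations $T_n$, as well as the way weight filtrations are deduced from Theorem~\ref{intro:main}. The cell structure of $\MGL$ that we use is well known; compare \cite[Appendix~A]{BKWX}.

The cokernels displayed above are Auslander's \emph{defects} \cite{Aus}. They are the elementary acyclic objects in the theory of stable envelopes of exact $\infty$-categories, due to Klemenc \cite{Kle}, Saunier--Winges \cite{SW}, and Nielsen--Winges \cite{NW}. That theory could replace the additive sites of \cite{Pst} in the original argument, since it resolves every effaceable presheaf by sums of defects \cite[\S2]{NW}. The explicit formulas above make both the effaceability statement and the general theory unnecessary.

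The use of flattening to compare blow-ups of a scheme with blow-ups of its base is familiar from Suslin--Voevodsky \cite{SV}, and Kerz--Strunk use it to kill negative $\mathrm{K}$-theory classes \cite{KS}. We know no earlier source for Proposition~\ref{prop:nisnevich} or for its application to $\MGL$. Two recent preprints treat the Hopkins--Morel equivalence itself. Tausendpfund reproves it by power operations, assuming enough roots of unity \cite{Tau}, and Bachmann--Hopkins prove it at the characteristic \cite{BH}. Neither is used here.

\subsection*{Linear overview}

In \S\ref{sec:recollections} we state the background results. Section~\ref{sec:main} proves Theorem~\ref{intro:main} over an arbitrary field, and does not depend on the later sections. In \S\ref{sec:charzero} we give the direct proof of Theorem~\ref{intro:vanishing} in characteristic zero. In \S\ref{sec:weights} we recover the weight filtrations.


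\section{Recollections}\label{sec:recollections}

We collect facts about motivic spectra in \S\ref{subsec:motivic} and about additive presheaves in \S\ref{subsec:additive}.

\subsection{Thom spectra and algebraic cobordism}\label{subsec:motivic}

\begin{notation}
From now on $e$ is inverted everywhere, and we abbreviate $\SH(k)[1/e]$ to $\SH(k)$. We write $\Sm_k$ for the category of smooth separated $k$-schemes of finite type, $\map$ for mapping spectra, and $[-,-]$ for $\pi_0\map$. A subcategory is \emph{localizing} if it is full, stable, and closed under colimits.
\end{notation}

\begin{recollection}[Thom spectra]\label{rec:thom}
For $X\in\Sm_k$ and $\xi\in\mathrm{K}_0(X)$, the object $\Th_X(\xi)\in\SH(k)$ is compact, and $\Th_X(\xi)\otimes\Th_Y(\zeta)\simeq\Th_{X\times Y}(\xi\boxplus\zeta)$. Furthermore:
\begin{enumerate}
\item \emph{Purity.} A smooth closed subscheme $Z\subseteq X$ gives a cofiber sequence
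\[ \Th_{X\smallsetminus Z}(\xi)\to\Th_X(\xi)\to\Th_Z(\xi+N_{Z/X}). \]
See \cite[\S3, Theorem~2.23]{MV} and \cite[Lemma~A.2]{BKWX}.
\item \emph{Duality.} If $X$ is proper with tangent bundle $\mathrm{T}_X$, then $\Th_X(\xi)$ is dualizable with dual $\Th_X(-\xi-\mathrm{T}_X)$ \cite[Lemma~2.5]{BKWX}.
\item \emph{Generation.} The $\Th_X(\xi)$ with $X$ proper generate $\SH(k)$ as a localizing subcategory. See \cite[Remark~2.19]{BKWX}, \cite[Proposition~B.1]{LYZ}, and \cite[Theorem~3.2.1]{EK}.
\end{enumerate}
In particular, $\Pure(k)$ is an essentially small additive subcategory of compact objects, closed under tensor products and duals.
\end{recollection}

\begin{recollection}[algebraic cobordism]\label{rec:mgl}
Let $\gamma_n$ be the tautological bundle on $\Gr_n(\bA^{2n})$, and let $T_n$ be the Thom spectrum of $\gamma_n-\cO^n$. The standard embeddings of Grassmannians give a sequence
\[ \unit=T_0\to T_1\to T_2\to\cdots \]
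with colimit $\MGL$. If $\xi\in\mathrm{K}_0(X)$ has constant rank $r$, the Thom isomorphism reads
\[ [\Th_X(\xi),\Sigma^m\MGL]\cong\MGL^{m-2r,-r}(X). \]
\end{recollection}

The next recollection is used only in Lemma~\ref{lem:vanishing}, and \S\ref{sec:charzero} makes it unnecessary in characteristic zero.

\begin{recollection}[Hopkins--Morel--Hoyois]\label{rec:hmh}
Let $k$ be perfect. Polynomial generators $a_1,a_2,\dots$ of the Lazard ring define quotients $M_r=\MGL/(a_1,\dots,a_r)$, with $M_0=\MGL$ and cofiber sequences
\[ \Sigma^{2r,r}M_{r-1}\to M_{r-1}\to M_r. \]
For $X\in\Sm_k$ we have:
\begin{enumerate}
\item $M_r^{p,q}(X)=0$ for $p>q+\dim X$, since $M_r$ is connective for the homotopy t-structure \cite[Corollaries~2.4 and~3.9]{Hoy}.
\item $\colim_r M_r^{p,q}(X)$ is the motivic cohomology group $\mathrm{H}^{p,q}(X;\bZ[1/e])$ \cite[Theorem~7.12]{Hoy}. This group is zero for $p>2q$ \cite[Theorem~19.3]{MVW}.
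\end{enumerate}
\end{recollection}

\subsection{Additive presheaves}\label{subsec:additive}

\begin{notation}
Let $\cA$ be the $\infty$-category of functors $\Pure(k)^{\mathrm{op}}\to\Sp$ that preserve finite products. It contains the pure sheaves. Limits, colimits, and truncations in $\cA$ are pointwise, and we regard additive presheaves of abelian groups as objects of $\cA$ in degree $0$. For $E\in\SH(k)$ and $P\in\Pure(k)$, define objects of $\cA$ by
\[ h(E)\coloneqq\map(-,E)\qquad\text{and}\qquad y(P)\coloneqq\tau_{\geq0}h(P). \]
The functor $h$ preserves colimits because perfect pure objects are compact. It is conservative because they generate.
\end{notation}

\begin{recollection}[the additive Yoneda lemma]\label{rec:yoneda}
The following facts use only that $\Pure(k)$ is a small additive $\infty$-category; see \cite[\S C.1.5]{SAG} and \cite[\S3]{SW}.
\begin{enumerate}
\item We have $\map(y(P),F)\simeq F(P)$, naturally in $P$ and $F\in\cA$. Hence the $y(P)$ are compact generators of $\cA$.
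\item For $\cD$ cocomplete and stable, restriction along $y$ identifies colimit-preserving functors $\cA\to\cD$ with additive functors $\Pure(k)\to\cD$.
\end{enumerate}
By (2), the inclusion of $\Pure(k)$ extends to a colimit-preserving functor
\[ L\colon\cA\to\SH(k), \]
which is symmetric monoidal for Day convolution \cite[\S4.8.1]{HA}. By (1), its right adjoint is $h$, and the unit at $y(P)$ is the connective cover $y(P)\to h(P)$.
\end{recollection}


\section{Motivic spectra are pure sheaves}\label{sec:main}

This section proves Theorem~\ref{intro:main}. In \S\ref{subsec:twofacts} we establish the two properties of $\MGL$ that we need, and in \S\ref{subsec:shifting} we carry out the dimension shifting.

\subsection{Two properties of algebraic cobordism}\label{subsec:twofacts}

\begin{lemma}\label{lem:cells}
The cofiber $\Tbar_n$ of $\unit\to T_n$ is perfect pure.
\end{lemma}

\begin{proof}
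The map $\unit\to T_n$ is induced by a rational point of the Grassmannian. Choose a Schubert decomposition whose open cell contains this point, and let $U_c$ be the open union of the cells of codimension at most $c$. Put $\xi=\gamma_n-\cO^n$. Virtual bundles on affine spaces are trivial, so $\unit\to\Th_{U_0}(\xi)$ is an equivalence. For the same reason, purity shows that the cofiber of $\Th_{U_{c-1}}(\xi)\to\Th_{U_c}(\xi)$ is a finite sum of copies of $\Sigma^{2c,c}\unit$. Hence $\Tbar_n$ is an iterated extension of such spheres.
\end{proof}

\begin{lemma}\label{lem:vanishing}
For $X\in\Sm_k$, $n\in\bZ$, and $m>0$, we have $\MGL^{2n+m,n}(X)=0$.
\end{lemma}

\begin{proof}
Since $e$ is inverted, base change to the perfection of $k$ is an equivalence on $\SH$ \cite[Corollary~2.1.7]{EK}. So we may assume $k$ perfect. We show by descending induction on $n$ that $M_r^{2n+m,n}(X)=0$ for all $r\geq0$. For large $n$ this is \ref{rec:hmh}(1). In the exact sequence
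\[ M_{r-1}^{2(n+r)+m,\,n+r}(X)\to M_{r-1}^{2n+m,n}(X)\to M_r^{2n+m,n}(X), \]
the first group vanishes by induction. Thus each $M_r^{2n+m,n}(X)$ injects into the colimit over $r$, which is zero by \ref{rec:hmh}(2).
\end{proof}

\begin{corollary}\label{cor:connective}
If $P$ is perfect pure, then $h(\MGL\otimes P)$ is connective.
\end{corollary}

\begin{proof}
We must show that $[Q\otimes P^\vee,\Sigma^m\MGL]=0$ for $Q\in\Pure(k)$ and $m>0$. The object $Q\otimes P^\vee$ is built by extensions and retracts from Thom spectra. For these, apply the Thom isomorphism and Lemma~\ref{lem:vanishing}.
\end{proof}

\subsection{Dimension shifting}\label{subsec:shifting}

\begin{definition}
The \emph{defect} of a cofiber sequence $P'\to P\to P''$ in $\Pure(k)$ is the total cofiber of
\[ y(P')\to y(P)\to y(P''). \]
Let $\cN\subseteq\cA$ be the localizing subcategory generated by the defects.
\end{definition}

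\begin{observation}\label{obs:defects}
We have the following.
\begin{enumerate}
\item The defect is the presheaf $\coker([-,P]\to[-,P''])$, placed in degree $0$. Indeed, $y(P')$ is the connective cover of $\fib(y(P)\to y(P''))$, and the only negative homotopy presheaf of this fiber is that cokernel, in degree $-1$.
\item An object $F\in\cA$ is a pure sheaf if and only if $\map(N,F)=0$ for all $N\in\cN$. Indeed, by \ref{rec:yoneda}(1), the spectrum of maps from the defect to $F$ is the total fiber of $F(P'')\to F(P)\to F(P')$.
\item A colimit-preserving functor $\Phi$ from $\cA$ to a cocomplete stable $\infty$-category annihilates $\cN$ if and only if $\Phi\circ y$ preserves cofiber sequences. In particular, $L$ annihilates $\cN$.
\end{enumerate}
\end{observation}

The next statement is the heart of the proof.

\begin{proposition}\label{prop:key}
If $P$ is perfect pure, then $\tau_{<0}h(P)$ belongs to $\cN$.
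\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cells}, each
\[ P\to T_n\otimes P\to\Tbar_n\otimes P \]
is a cofiber sequence in $\Pure(k)$. Apply $h$ and take the colimit over $n$. The middle term becomes $h(\MGL\otimes P)$, which is connective by Corollary~\ref{cor:connective}. So the long exact sequence of homotopy presheaves gives
\begin{align*}
 \pi_{-1}h(P)&\cong\colim_n\,\coker\bigl([-,T_n\otimes P]\to[-,\Tbar_n\otimes P]\bigr),\\
 \pi_{-m-1}h(P)&\cong\colim_n\,\pi_{-m}h(\Tbar_n\otimes P)\qquad(m\geq1).
\end{align*}
By \ref{obs:defects}(1), the first line exhibits $\pi_{-1}h(P)$ as a sequential colimit of defects. By the second line and induction on $m$, for all $P$ at once, we get $\pi_{-m}h(P)\in\cN$ for every $m\geq1$. Each $\tau_{\geq-m}\tau_{<0}h(P)$ is a finite extension of shifts of these presheaves, and $\tau_{<0}h(P)$ is the colimit of these truncations.
\end{proof}

\begin{theorem}\label{thm:main}
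The functor $h\colon\SH(k)\to\ShSigma(\Pure(k);\Sp)$ is an equivalence. Its inverse $L$ is symmetric monoidal for the localized Day convolution.
\end{theorem}

\begin{proof}
The cofiber of the unit $F\to hL(F)$ is a colimit-preserving functor of $F\in\cA$. On the generator $y(P)$ its value is $\tau_{<0}h(P)$. By Proposition~\ref{prop:key}, it follows that
\begin{equation}\label{eq:unit}
  \cofib\bigl(F\to hL(F)\bigr)\in\cN\qquad\text{for every }F\in\cA.
\end{equation}
The functor $h$ takes values in pure sheaves. So if $F$ is a pure sheaf, then this cofiber is one as well, and it is zero by \ref{obs:defects}(2). Thus the unit is an equivalence on pure sheaves. By the triangle identity, $h$ inverts the counit. As $h$ is conservative, the counit is an equivalence too.

The localization of $\cA$ onto pure sheaves is therefore $hL$. Since $L$ is symmetric monoidal, this localization is compatible with Day convolution, and $L$ descends to a symmetric monoidal equivalence.
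\end{proof}

\begin{corollary}\label{cor:universal}
For any cocomplete stable $\infty$-category $\cD$, restriction is an equivalence
\[ \Fun^{\mathrm{colim}}(\SH(k),\cD)\xrightarrow{\ \sim\ }\Fun^{\mathrm{cofib}}(\Pure(k),\cD) \]
from functors preserving colimits to functors preserving cofiber sequences.
\end{corollary}

\begin{proof}
Since $h$ is fully faithful, composition with $L$ identifies the source with the colimit-preserving functors $\cA\to\cD$ that invert all units $F\to hL(F)$. By \eqref{eq:unit} and the equality $L(\cN)=0$, these are exactly the ones that annihilate $\cN$. Conclude by \ref{rec:yoneda}(2) and \ref{obs:defects}(3).
\end{proof}

\begin{remark}[t-structures]
A motivic spectrum $E$ is coconnective for the Chow t-structure of \cite{BKWX} exactly when $h(E)$ is pointwise coconnective. So Theorem~\ref{thm:main} matches that t-structure with the standard one on pure sheaves.
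\end{remark}


\section{Avoiding the Hopkins--Morel--Hoyois theorem in characteristic zero}\label{sec:charzero}

In this section $k$ has characteristic zero, and we reprove Lemma~\ref{lem:vanishing} without Recollection~\ref{rec:hmh}. In \S\ref{subsec:blowups} we show that blow-up excision implies Nisnevich descent for presheaves generated by proper schemes. In \S\ref{subsec:direct} we apply this to the Thom spaces that make up $\MGL$.

\subsection{From blow-up excision to Nisnevich descent}\label{subsec:blowups}

\begin{notation}
Here \emph{presheaf} means presheaf of spectra on $\Sm_k$, and $\bS[W]\coloneqq\Sigma^\infty_+\Hom(-,W)$. A \emph{blow-up square} is the cartesian square
\begin{equation}\label{eq:blowup}
\begin{tikzcd}
 D \arrow[r,hook,"j"] \arrow[d,"p"'] & \widetilde{W} \arrow[d] \\
 Z \arrow[r,hook] & W
\end{tikzcd}
\end{equation}
obtained by blowing up $W\in\Sm_k$ along a smooth closed subscheme $Z$. A presheaf is \emph{excisive} if it vanishes on $\varnothing$ and takes blow-up squares to pullbacks. Taking for $Z$ a component of $W$ shows that it then takes finite disjoint unions to products.

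Write $\Lbl$ for the localization onto excisive presheaves. The fiber of $F\to\Lbl F$ lies in the localizing subcategory generated by $\bS[\varnothing]$ and the total cofibers of the squares obtained by applying $\bS[-]$ to \eqref{eq:blowup}.
\end{notation}

\begin{recollection}[Nisnevich descent]
A \emph{Nisnevich square} over $X$ is the pullback square formed by an open immersion $U\subseteq X$ and an \'etale map $V\to X$ that is an isomorphism over the reduced complement of $U$. A presheaf is a Nisnevich sheaf if and only if it vanishes on $\varnothing$ and takes these squares to pullbacks \cite[\S3.1]{MV}.
\end{recollection}

\begin{recollection}[principalization and flattening]\label{rec:models}
Let $X\in\Sm_k$ be connected. Call $X'\to X$ a \emph{model} of $X$ if it is a finite composite of blow-ups along smooth nowhere dense centers.
\begin{enumerate}
\item Every nonzero ideal sheaf on $X$ becomes invertible on some model \cite{Hir}, \cite[Theorem~3.21]{Kol}. Thus every blow-up of $X$ along a nonzero ideal is dominated by a model. A composite of blow-ups is a blow-up, so the models form a cofiltered poset.
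\item If $\Gamma\to X$ is a dominant morphism of finite type with $\Gamma$ integral, then the strict transform of $\Gamma$ is flat over some blow-up of $X$ along a nonzero ideal \cite[I, Th\'eor\`eme~5.2.2]{RG}. By (1) and base change, the same holds over some model.
\end{enumerate}
\end{recollection}

The valuative criterion of properness survives the localization $\Lbl$, in the following form.

\begin{lemma}\label{lem:generic}
Let $Y\in\Sm_k$ be proper and put $F=\Lbl\bS[Y]$. Let $V\to X$ be an \'etale map in $\Sm_k$ with $X$ connected. There is an equivalence, natural in $V$,
\[ \colim_{X'}F(V\times_XX')\xrightarrow{\ \sim\ }\colim_{O}F(V\times_XO), \]
where $X'$ runs over the models of $X$, and $O$ over the dense open subschemes of $X$.
\end{lemma}

\begin{proof}
Write $\phi(F)$ and $\psi(F)$ for the two sides. They are defined for any presheaf and preserve colimits of presheaves. Models and dense opens both lie in the poset of connected smooth schemes birational over $X$, and every member of that poset receives a map from a dense open. This gives a natural map $\phi\to\psi$. As $F$ is excisive, we may assume that $V$ is nonempty and connected. Let $K$ be its function field.

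Every $V\times_XX'$ and $V\times_XO$ is integral with function field $K$. So for $W\in\Sm_k$ we have
\[ \phi(\bS[W])=\Sigma^\infty_+W^\flat\qquad\text{and}\qquad\psi(\bS[W])=\Sigma^\infty_+W(K), \]
where $W^\flat\subseteq W(K)$ is the set of points that extend over $V\times_XX'$ for some model $X'$.

We claim that if $W'\to W$ is proper, then $(W')^\flat$ is the preimage of $W^\flat$. Take a point of $W'(K)$ whose image extends to $V'\coloneqq V\times_XX'\to W$, and let $\Gamma$ be its closure in $V'\times_WW'$. Then $\Gamma\to V'$ is proper and birational. Passing to a further model replaces $\Gamma$ by its strict transform, so by \ref{rec:models}(2) we may assume that $\Gamma$ is flat over $X'$. Since $V'\to X'$ is \'etale, $\Gamma\to V'$ is then flat. A flat proper birational map is an isomorphism, so the point extends over $V'$. This proves the claim.

Applied to $Y\to\Spec k$, the claim shows that $\phi\to\psi$ is an equivalence on $\bS[Y]$. Now consider a blow-up square \eqref{eq:blowup}. On $K$-points its horizontal maps are injections, and their complements map bijectively to one another. By the claim, the same holds for the subsets $(-)^\flat$. Such squares of sets are homotopy pushouts, so $\phi$ and $\psi$ annihilate the corresponding total cofibers. They also annihilate $\bS[\varnothing]$. Hence both invert $\bS[Y]\to F$, and the lemma follows.
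\end{proof}

\begin{proposition}\label{prop:nisnevich}
If $Y\in\Sm_k$ is proper, then $F=\Lbl\bS[Y]$ is a Nisnevich sheaf.
\end{proposition}

\begin{proof}
Take a Nisnevich square over $X$. For a map $W\to X$ in $\Sm_k$, let $Q(W)$ be the total fiber of $F$ on the base change of the square to $W$. We prove that $Q(X)=0$ by induction on $\dim X$, for all squares at once. We may assume that $X$ is connected.

Blowing up commutes with \'etale base change, so $Q$ takes blow-up squares over $X$ to pullbacks. By induction, $Q$ vanishes on the centers and exceptional divisors that occur in a model $X'$. Hence $Q(X)\to Q(X')$ is an equivalence. Lemma~\ref{lem:generic}, applied to the four corners of the square, now gives
\[ Q(X)\simeq\colim_{X'}Q(X')\simeq\colim_OQ(O). \]
Over every sufficiently small $O$, one of the two maps $U\to X$ and $V\to X$ is an isomorphism. Then $Q(O)=0$.
\end{proof}

\subsection{A direct proof of the vanishing theorem}\label{subsec:direct}

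\begin{notation}
Let $E_n$ be the presheaf $X\mapsto\map(\Sigma^\infty_+X,\Sigma^{2n,n}\MGL)$, so that $\pi_{-m}E_n(X)=\MGL^{2n+m,n}(X)$. It is an $\bA^1$-invariant Nisnevich sheaf. Write $\Lmot$ for the localization onto such sheaves.
\end{notation}

\begin{lemma}\label{lem:cover}
The pointwise connective cover $\tau_{\geq0}E_n$ is $\bA^1$-invariant and excisive.
\end{lemma}

\begin{proof}
The first assertion is clear. Blow-up squares are pushouts in $\SH(k)$ \cite[\S3, Remark~2.30]{MV}, so $E_n$ is excisive. For its connective cover, it remains to see that
\[ (p^*,j^*)\colon\MGL^{2n,n}(Z)\oplus\MGL^{2n,n}(\widetilde W)\to\MGL^{2n,n}(D) \]
is surjective. We use two standard formulas for oriented theories \cite{Deg}. The divisor $D$ is a projective bundle over $Z$, with normal bundle $\cO(-1)$; put $c=c_1(\cO(-1))$. By the projective bundle formula, every class on $D$ has the form $p^*a+cb$. By the self-intersection formula, $cb=j^*j_*b$.
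\end{proof}

\begin{lemma}\label{lem:factor}
Let $B=\cofib(\bS[Y_0]\to\bS[Y])$ for a map $Y_0\to Y$ of smooth proper schemes. Then every map $\Lmot B\to E_n$ factors through $\tau_{\geq0}E_n$.
\end{lemma}

\begin{proof}
Recall that the universal $\bA^1$-invariant presheaf under a presheaf $F$ is $\Sing F=|F(-\times\Delta^\bullet)|$, where $\Delta^\bullet$ is the cosimplicial scheme of algebraic simplices. The functor $\Sing$ preserves Nisnevich sheaves, because colimits of spectra commute with finite limits. So by Proposition~\ref{prop:nisnevich}, $\Sing\Lbl B$ is an $\bA^1$-invariant Nisnevich sheaf.

Since $B$ is pointwise connective, the restriction $B\to E_n$ of the given map lifts to $\tau_{\geq0}E_n$. By Lemma~\ref{lem:cover}, the lift extends over $\Sing\Lbl B$. We obtain a factorization
\[ B\to\Lmot B\to\Sing\Lbl B\to\tau_{\geq0}E_n\to E_n. \]
A map $\Lmot B\to E_n$ is determined by its restriction to $B$, so we are done.
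\end{proof}

\begin{theorem}\label{thm:charzero}
If $k$ has characteristic zero, then $\MGL^{2n+m,n}(X)=0$ for $X\in\Sm_k$, $n\in\bZ$, and $m>0$.
\end{theorem}

\begin{proof}
By compactness, a class $\alpha\colon\Sigma^\infty_+X\to\Sigma^{2n+m,n}\MGL$ factors through $\Sigma^{2n+m,n}T_r$ for some $r$. A stable map out of a compact motivic space comes from an unstable map after finitely many $\bP^1$-suspensions \cite[Theorem~5.2]{Voe}. So for large $s$, the class $\Sigma^{2s,s}\alpha$ is the composite of a map of pointed motivic spaces
\[ a\colon(\bP^1)^{\wedge s}\wedge X_+\to S^m\wedge\Th(\cV),\qquad\cV\coloneqq\gamma_r\oplus\cO^{n+s-r}, \]
with the $m$-fold suspension of a map $t\colon\Sigma^\infty\Th(\cV)\to\Sigma^{2(n+s),n+s}\MGL$.

The Thom space $\Th(\cV)$ is equivalent to $\bP(\cV\oplus\cO)/\bP(\cV)$. Its $S^1$-suspension spectrum is therefore $\Lmot B$, where
\[ B=\cofib\bigl(\bS[\bP(\cV)]\to\bS[\bP(\cV\oplus\cO)]\bigr), \]
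and $t$ corresponds to a map $\Lmot B\to E_{n+s}$. Put $W=(\bP^1)^s\times X$. The map $a$ shows that the pullback of $\Sigma^{2s,s}\alpha$ to $W$ lies in the image of
\[ \pi_{-m}(\Lmot B)(W)\to\pi_{-m}E_{n+s}(W). \]
Projective bundles over a Grassmannian are smooth and proper, so this homomorphism is zero by Lemma~\ref{lem:factor}. Finally, $W_+\to(\bP^1)^{\wedge s}\wedge X_+$ admits a stable section. Hence $\alpha=0$.
\end{proof}

\begin{remark}
The characteristic entered this section only through \ref{rec:models}(1). Over any field for which that statement holds, the argument proves the vanishing without inverting $e$.
\end{remark}


\section{Weight filtrations}\label{sec:weights}

For completeness, we deduce the existence of the filtered realizations, following \cite[\S4 and \S6.3]{HP}. We treat monoidal structures in \S\ref{subsec:lax} and construct the functors in \S\ref{subsec:realizations}.

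\subsection{Lax symmetric monoidal functors}\label{subsec:lax}

\begin{lemma}\label{lem:lax}
If $\cD$ is stable and presentably symmetric monoidal, then Corollary~\ref{cor:universal} also holds for lax symmetric monoidal functors.
\end{lemma}

\begin{proof}
Lax symmetric monoidal functors are the commutative algebras in the Day convolution $\infty$-operad \cite[\S2.2.6]{HA}. In that operad, a multimorphism $(F_1,\dots,F_r)\to F$ is a natural transformation
\[ F_1(-)\otimes\dots\otimes F_r(-)\to F(-\otimes\dots\otimes-). \]
If $F$ and the $F_i$ are colimit-preserving functors $\SH(k)\to\cD$, then both sides preserve colimits in each variable. By Corollary~\ref{cor:universal}, applied in one variable at a time, restriction to $\Pure(k)$ is an equivalence on spaces of multimorphisms. So the equivalence of that corollary is one of $\infty$-operads, and we may pass to commutative algebras.
\end{proof}

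\subsection{Filtered and synthetic realizations}\label{subsec:realizations}

\begin{theorem}\label{thm:weights}
Let $\cC$ and $\cD$ be stable and presentably symmetric monoidal, and let $R\colon\SH(k)\to\cC$ be symmetric monoidal and colimit-preserving. Let $A$ be an algebra in $\cC$ whose unit factors through $R(\unit)\to R(\MGL)$, and let $\Theta\colon\Mod_A(\cC)\to\cD$ be additive. Then
\[ P\mapsto\Theta(A\otimes R(P)) \]
extends uniquely from $\Pure(k)$ to a colimit-preserving functor $\SH(k)\to\cD$. If $A$ is commutative and $\Theta$ is lax symmetric monoidal, then it extends uniquely as a lax symmetric monoidal functor preserving colimits.
\end{theorem}

\begin{proof}
Let $\partial\colon P''\to\Sigma P'$ be the boundary map of a cofiber sequence in $\Pure(k)$. By Corollary~\ref{cor:connective}, the composite $P''\to\Sigma\MGL\otimes P'$ is null. Hence so is $R(P'')\to\Sigma A\otimes R(P')$, which says that $A\otimes R(\partial)$ is null as a map of $A$-modules. So $A\otimes R(-)$ takes the sequence to a split one, and the additive functor $\Theta$ preserves it. Apply Corollary~\ref{cor:universal} and Lemma~\ref{lem:lax}.
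\end{proof}

\begin{example}[Betti and \'etale realizations]
Let $k=\bC$, and let $R=\Be$ be Betti realization, so that $R(\MGL)\simeq\MU$. For $A$ complex orientable, take for $\Theta$ the Whitehead filtration $\tau_{\geq*}$. We obtain the filtered Betti realization
\[ \mathrm{W}_*\Be(-;A)\colon\SH(\bC)\to\Mod_{\tau_{\geq*}A}\bigl(\Fun(\bZ^{\mathrm{op}},\Sp)\bigr). \]
For general $k$ and a prime $\ell\neq e$, take for $R$ the $\ell$-adic \'etale realization, and for $\Theta$ the $\ell$-completed Whitehead filtration. This gives the filtered \'etale realization.
\end{example}

\begin{example}[synthetic Betti realization]
The case $A=\MU$ of the proof shows that $\MU_*\Be(-)$ takes cofiber sequences in $\Pure(\bC)$ to short exact sequences. The synthetic analogue functor $\nu\colon\Sp\to\mathrm{Syn}_{\MU}$ is lax symmetric monoidal, and it preserves cofiber sequences that are short exact on $\MU$-homology \cite[\S4, in particular Lemma~4.23]{Pst}. By Lemma~\ref{lem:lax}, $\nu\circ\Be$ extends uniquely from $\Pure(\bC)$ to a colimit-preserving lax symmetric monoidal functor $\SH(\bC)\to\mathrm{Syn}_{\MU}$.
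\end{example}


\end{document}
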